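\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\title{Vertex decomposability of simplicial polytopes is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52B05, 52B22, 05E45, 68Q17}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\qq}{\mathbb Q}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
Provan and Billera introduced {\sl vertex decomposability} and {\sl weak vertex
decomposability} in order to bound the diameters of polytopes. We prove that, for
every fixed $d\ge4$, both properties are NP-complete for boundary complexes of
simplicial $d$-polytopes, even when rational coordinates of the vertices are given.
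For $d\le3$ both always hold. We also prove that {\sl nonevasiveness} is NP-complete
for two-dimensional complexes, even for shellable and contractible ones. This settles
a problem left open by Adamaszek.
\end{abstract}

\maketitle

\section*{Introduction}
Many results on simplicial complexes are proved by removing one vertex at a time,
while keeping control of its link and of what remains. Provan and Billera \cite{PB}
formalized this method with the diameter of polytopes in mind. They showed that a
vertex decomposable complex satisfies the Hirsch bound, and that the facet-ridge
graph of a weakly vertex decomposable complex with $n$ vertices has diameter at most
$2n$. All simplicial polytopes of dimension at most $3$ are vertex decomposable. In
dimension $4$, Klee and Kleinschmidt \cite{KK} observed that a polytope of Lockeberg
is not, and De Loera and Klee \cite{DK} found the first polytopes that are not even
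weakly vertex decomposable (see also \cite{HKP}). This leaves the problem of
recognizing the polytopes to which the method applies.

For arbitrary complexes, Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner
\cite{GPPTW} proved that shellability and vertex decomposability are NP-hard in every
dimension at least $2$, and for contractible complexes in every dimension at least
$3$. A simpler proof for shellability is in \cite{SW}, and Pat\'ak and Tancer
\cite{PT} showed that shellability is hard already for $3$-balls. However, the
negative instances of these reductions are not shellable, whereas the boundary of
every polytope is \cite{BM}. So they give no information about polytopes. As far as
we know, the complexity of both forms of vertex decomposability has remained open for
polytopes, and even for shellable complexes.

Here we prove that both properties are NP-complete for simplicial $d$-polytopes, for
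every fixed $d\ge4$ (Theorem \ref{main}). Thus, unless $\mathrm P=\mathrm{NP}$,
neither class of polytopes has a characterization that can be tested in polynomial
time. One reduction treats both properties, since each polytope that it produces is
either vertex decomposable or not even weakly so (Theorem \ref{equiv}).

A related notion is nonevasiveness, due to Kahn, Saks and Sturtevant \cite{KSS}. It
implies collapsibility, which can be tested greedily in dimension $2$ and is
NP-complete in dimension $3$ \cite{T}. Adamaszek \cite{A} showed that the greedy
algorithm fails for nonevasive $2$-complexes and proved hardness for variants with
restricted links, but left the complexity of nonevasiveness itself open. We show that
it is NP-complete in dimension $2$ (Theorem \ref{nonev}).

Section 1 collects definitions and known facts. In Section 2 we introduce an ordering
problem for plane complexes and show that it is NP-hard (Proposition \ref{hard}). In
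Section 3 we encode this problem in a $4$-polytope. The main point is that a connected
sum with a cyclic polytope restricts which vertex of a given facet can come last
(Lemmas \ref{force} and \ref{extend}). Section 4, which is independent of Sections 2
and 3, deals with nonevasiveness.

\section{Notation and preliminaries}
All complexes are finite simplicial complexes. We write faces, and unions of faces,
by juxtaposition. We denote by $\Delta[W]$ the subcomplex induced on a set $W$ of
vertices, by $\Delta\setminus v$ the one induced on the vertices other than $v$, by
$\lk_\Delta(v)$ the link of $v$, and by $*$ the join. A simplicial polytope is said
to have a property if its boundary complex has it.

\begin{dfn}[\cite{PB}]\label{vd}
A pure $(d-1)$-dimensional complex $\Delta$ is {\em weakly vertex decomposable} if it
is a simplex, or it has a vertex $v$ such that $\Delta\setminus v$ is pure of
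dimension $d-1$ and weakly vertex decomposable. It is {\em vertex decomposable} if it
is a simplex, or it has a vertex $v$ such that $\Delta\setminus v$ is pure of
dimension $d-1$ and both $\Delta\setminus v$ and $\lk_\Delta(v)$ are vertex
decomposable.
\end{dfn}

An {\em order} of $\Delta$ is a total order $v_1<\dots<v_n$ of its vertices. The
complexes $\Delta_i:=\Delta[\{v_1,\dots,v_i\}]$ are its {\em initial subcomplexes},
and $L_i:=\lk_{\Delta_i}(v_i)$ is the {\em lower link} of $v_i$. Thus
$\Delta_i=\Delta_{i-1}\cup(v_i*L_i)$.

\begin{dfn}
Let $\Delta$ be pure of dimension $d-1$. An order of $\Delta$ is {\em pure} if
$\Delta_i$ is pure of dimension $d-1$ for all $i\ge d$. It is {\em decomposing} if
$v_1\cdots v_d$ is a facet and $L_i$ is vertex decomposable of dimension $d-2$ for
all $i>d$.
\end{dfn}

Reading Definition \ref{vd} backwards gives a standard reformulation: $\Delta$ is
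weakly vertex decomposable if and only if it has a pure order, and vertex
decomposable if and only if it has a decomposing order. We will use the following
facts from \cite[Proposition 2.4 and Section 3.1]{PB}. Joins of vertex decomposable
complexes are vertex decomposable. A pure $1$-dimensional complex is vertex
decomposable if and only if it is connected. All triangulated $2$-discs and
$2$-spheres are vertex decomposable.

\begin{rem}\label{np}
Both properties are in NP. A pure order is a certificate for the weak one. For the
other, take the binary recursion tree of Definition \ref{vd}, whose leaves correspond
bijectively to the facets. For fixed $d$, the facets of a $d$-polytope can be
computed from its rational vertices in polynomial time.
\end{rem}

A {\em planar monotone formula} is a conjunction of clauses of at most three
literals, each clause having only positive or only negative literals, together with a
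drawing without crossings of the following kind. The variables are disjoint segments
of the horizontal axis. The positive clauses are horizontal segments above the axis,
and the negative clauses are horizontal segments below it. Each clause is joined to
each of its variables by a vertical {\em leg}. De Berg and Khosravi \cite{BK} proved
that satisfiability of planar monotone formulas is NP-complete.

\section{Marked complexes}
We first isolate two local conditions on an order. Later we will impose them by means
of a polytope.

\begin{dfn}\label{marked}
A {\em marked complex} is a pure $2$-dimensional complex $K$ embedded in the plane,
with one {\em marked} vertex chosen in each triangle and with a set of edges called
{\em diagonals}. We require that each diagonal lies in two triangles and that no
triangle contains two diagonals. An order of $K$ is {\em admissible} if
\begin{itemize}
\item[(A1)] in each triangle, the marked vertex is not the last one;
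\item[(A2)] $\min(a,b)<\max(u,v)$ for each diagonal $uv$ with triangles $uva$ and
$uvb$.
\end{itemize}
\end{dfn}

Let $\Phi$ be a planar monotone formula. If a variable does not occur with both
signs, we may delete it together with its clauses. If repeating this leaves nothing,
then $\Phi$ is satisfiable. So we assume that $\Phi$ is nonempty and that every
variable occurs with both signs. By doubling a leg where necessary, we also assume
that each clause has two or three legs.

Let $x$ be a variable, with upper legs $x_1,\dots,x_p$ and lower legs
$\bar x_1,\dots,\bar x_q$, listed from left to right. We take four new symbols
$y_x,y'_x,z_x,z'_x$ and form the list of pairs
\[
(x_1,y_x),\dots,(x_p,y_x),\quad(z_x,y'_x),\quad
(z'_x,\bar x_1),\dots,(z'_x,\bar x_q).
\]
Concatenating these lists in the order of the variables on the axis, we get a list
$(a_1,b_1),\dots,(a_N,b_N)$. We call the $a_i$ {\em upper labels} and the $b_i$
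{\em lower labels}. Each label $\ell$ occupies an interval of indices, whose largest
element we denote by $\rho(\ell)$.

We partition the labels into {\em blocks}. The legs of each clause form a block, and
so do $\{y_x,y'_x\}$ and $\{z_x,z'_x\}$ for each $x$. No two upper blocks interlace,
because the drawing has no crossings and $z_x,z'_x$ are consecutive. The same holds
for the lower blocks. A {\em selection} is a set of labels that meets every block and
contains no pair $\{a_i,b_i\}$.

\begin{lem}\label{select}
The formula $\Phi$ is satisfiable if and only if there is a selection.
\end{lem}
\begin{proof}
Given a satisfying assignment, select $x_1,\dots,x_p,y'_x,z'_x$ if $x$ is true, and
$y_x,z_x,\bar x_1,\dots,\bar x_q$ if $x$ is false. This is a selection.

Conversely, suppose that a selection contains some $x_i$. Then it omits $y_x$, so it
contains $y'_x$, omits $z_x$, contains $z'_x$, and omits all the $\bar x_j$. Hence we
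satisfy $\Phi$ by making $x$ true exactly when some $x_i$ is selected.
\end{proof}

Now we build a marked complex $K_\Phi$. Draw a path $u_0,u_1,\dots,u_N$ on the axis;
its edges will be the diagonals. Take one vertex for each label. For $1\le i\le N$
draw the triangle $u_{i-1}u_ia_i$ above the axis and the triangle $u_{i-1}u_ib_i$
below it, both marked at $u_{i-1}$. Then, for each block $\ell_1,\dots,\ell_k$,
listed from left to right, set $u:=u_{\rho(\ell_k)}$ and add
\begin{itemize}
\item if $k=2$, the triangle $\ell_1\ell_2u$, marked at $u$;
\item if $k=3$, a new vertex $g$, the triangle $\ell_1\ell_2g$, marked at $g$, and
the triangle $g\ell_3u$, marked at $u$.
\end{itemize}

These triangles fit in the plane. Indeed, the upper border of the triangles
$u_{i-1}u_ia_i$ is a path that visits the upper labels from left to right, and on
this path $u_{\rho(\ell)}$ immediately follows $\ell$. So the sets
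$\{\ell_1,\dots,\ell_k,u\}$ of the upper blocks are disjoint and do not interlace
along the path. They are therefore the corners of disjoint polygons drawn above it.
For $k=2$ the polygon is the required triangle. For $k=3$ we put $g$ inside the
polygon and join it to the four corners. The lower blocks are drawn in the same way.

\begin{prp}\label{hard}
The complex $K_\Phi$ has an admissible order if and only if $\Phi$ is satisfiable.
Hence it is NP-hard to decide whether a marked complex has an admissible order.
\end{prp}
\begin{proof}
Take an admissible order. If $u_i<u_{i-1}$, then (A1) gives $a_i,b_i>u_{i-1}$,
contrary to (A2). Therefore $u_0<\dots<u_N$, and (A2) reads $\min(a_i,b_i)<u_i$.
Select the labels $\ell$ with $\ell>u_{\rho(\ell)}$. Since
$\rho(a_i),\rho(b_i)\ge i$, the labels $a_i$ and $b_i$ are not both selected. For a
block $\ell_1,\dots,\ell_k$, applying (A1) once or twice gives an index $j$ with
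$\ell_j>u_{\rho(\ell_k)}\ge u_{\rho(\ell_j)}$. So we have a selection.

Conversely, given a selection, call a vertex $g$ {\em early} if neither of the labels
$\ell_1,\ell_2$ of its block is selected. List the vertices in five consecutive
groups: the early vertices $g$; the unselected labels; $u_0,\dots,u_N$ in this order;
the other vertices $g$; the selected labels. Condition (A2) holds because one of
$a_i,b_i$ is unselected. Condition (A1) is clear for the triangles containing a
diagonal. In a triangle $\ell_1\ell_2g$, either $g$ is early or a selected label
comes after it. In a triangle $\ell_1\ell_2u$, a selected label comes after $u$. In a
triangle $g\ell_3u$, either $g>u$, or $g$ is early, in which case $\ell_3$ is
selected and $\ell_3>u$.

We conclude by Lemma \ref{select}, since $K_\Phi$ can be computed in polynomial time.
\end{proof}

\section{Polytopes from marked complexes: hardness of vertex decomposability}
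We call an order of a triangulated $3$-sphere {\em good} if the first four vertices
form a facet and the lower link of every other vertex is a $2$-disc or a $2$-sphere.
A good order is decomposing, hence pure.

We begin with the device that imposes (A1). Let $C$ be the boundary complex of the
cyclic $4$-polytope with vertices $1,\dots,9$, read modulo $9$. By Gale's evenness
condition, its facets are the unions of two disjoint pairs $\{i,i+1\}$ and
$\{j,j+1\}$. Any two vertices of $C$ form an edge. Let $B$ be the $3$-ball obtained
from $C$ by removing the facet $1256$ and keeping its proper faces. We call
$3,4,7,8,9$ the {\em inner vertices} of $B$. The reflection $i\mapsto7-i$ is an
automorphism of $B$ which exchanges $1$ with $6$ and $2$ with $5$.

\begin{dfn}
Let $\sigma$ be a facet of a triangulated $3$-sphere and let $x,y$ be two of its
vertices. To {\em insert $B$ in $\sigma$ with poles $x,y$} is to replace $\sigma$ by
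a new copy of $B$, glued by a bijection $\{1,2,5,6\}\to\sigma$ that sends $\{1,6\}$
to $\{x,y\}$.
\end{dfn}

\begin{lem}\label{force}
Let $\Delta\supseteq B$ be a pure $3$-dimensional complex in which every face
containing an inner vertex of $B$ belongs to $B$. Take a pure order of $\Delta$ in
which none of the first four vertices is an inner vertex of $B$. Then
\begin{itemize}
\item[1)] every inner vertex is preceded by at least three of $1,2,5,6$;
\item[2)] the last of $1,2,5,6$ is $1$ or $6$.
\end{itemize}
\end{lem}
\begin{proof}
Let $Y_j$ be the set of the first $j$ vertices of $B$. An initial subcomplex of
$\Delta$ that contains an inner vertex is pure of dimension $3$. Hence
\begin{itemize}
\item[$(*)$] every face of $B[Y_j]$ containing an inner vertex lies in a facet of
$B$ contained in $Y_j$.
\end{itemize}
Applying $(*)$ to the first inner vertex gives 1).

For 2), by symmetry it suffices to exclude that $2$ is the last of $1,2,5,6$. The
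facets of $C$ sharing a triangle with $1256$ are
\[
2356,\quad1569,\quad1267,\quad1245,
\]
and those sharing a triangle with $1569$ are
\[
5689,\quad1679,\quad1459,\quad1256.
\]
The added vertices are $3,9,7,4$ in the first list and $8,7,4,2$ in the second. Thus,
if $F$ is $1256$ or $1569$ and $p\notin F$, at most one facet of $C$ contains $p$ and
lies in $F\cup\{p\}$.

Suppose that $2$ is last. By 1), either $Y_4=1256$, or $Y_4$ consists of $1,5,6$ and
an inner vertex. In the latter case $Y_4$ is a facet of $B$ by $(*)$, so $Y_4=1569$.
It follows that $Y_5=F\cup\{p\}$, where $F$ is $1256$ or $1569$ and $p$ is inner.
(If the fifth vertex is not inner, then $Y_5=\{1,2,5,6,9\}$, and we take $F=1256$ and
$p=9$.) By $(*)$, the vertex $p$ lies in a facet contained in $Y_5$. This facet omits
some $c\in F$. By $(*)$ again, the edge $pc$ lies in a second facet contained in
$Y_5$, a contradiction.
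\end{proof}

\begin{lem}\label{extend}
Let $\Delta$ be a triangulated $3$-sphere with a good order, and let $\sigma$ be a
facet other than the one formed by the first four vertices. Insert $B$ in $\sigma$,
and suppose that the last vertex of $\sigma$ is a pole. Then the given order extends
to a good order of the new sphere, with the same first four vertices and the same
last vertex.
\end{lem}
\begin{proof}
By symmetry we may assume that the last vertex of $\sigma$ is $1$. Place
$3,4,7,8,9$, in this order, immediately before it. The lower link of $3$ is the
triangle $256$. The lower link of $4$ is the union of the triangles $235$ and $356$,
since $246$ is not a face of $C$. For $j=7,8,9$, the lower link of $j$ is the cone
with apex $j-1$ over the path $2,3,\dots,j-2$. All these are discs.

In the lower link of $1$, the triangle $256$ is replaced by the disc $\lk_B(1)$,
which has the same boundary. So this lower link is still a disc or a sphere. No other
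lower link changes, because the last vertex of every face that was added or removed
is either inner or equal to $1$.
\end{proof}

Next we construct a sphere that imposes (A2). Let $K$ be a marked complex. Draw five
disjoint copies of $K$ side by side, and add edges until the graph is a maximal
simple plane graph. No edge can be added inside a triangle of a copy. We obtain a
triangulated $2$-sphere $T$ that contains the five copies and has no other vertices.
The diagonals of $T$ are those of the copies, and its other edges will be called
{\em sides}. Erasing the diagonals leaves a subdivision of the sphere into triangles
and quadrilaterals, which we call {\em regions}.

Take the suspension of $T$, with apices $r$ and $t$, and perform three rounds of
stellar subdivisions.
\begin{itemize}
\item[1)] For each region $f$, subdivide the face $rf$ if $f$ is a triangle, and the
face $ruv$ if $f$ is a quadrilateral with diagonal $uv$. Call the new vertex
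$\hat f$.
\item[2)] For each side $e$, subdivide the face $re$, with new vertex $\hat e$.
\item[3)] For each vertex $v$ of $T$, subdivide the edge $rv$, with new vertex
$\hat v$.
\end{itemize}
Let $\Sigma$ be the resulting $3$-sphere. Its facets are
\begin{equation}\label{facets}
t\tau,\qquad \hat f\tau,\qquad \hat f\hat e\,e,\qquad
\hat f\hat e\hat v\,v,\qquad \hat f\hat e\hat v\,r,
\end{equation}
where $f$ is a region, $\tau$ is a triangle of $T$ in $f$, $e$ is a side of $f$, and
$v\in e$. This is a partial barycentric subdivision. The use of barycentric
subdivisions to obtain vertex decompositions is classical (see \cite{PB}); here the
diagonals are deliberately left out of the second round.

\begin{lem}\label{base}
Every order of the vertices of $T$ that satisfies {\rm(A2)} extends to a good order
of $\Sigma$ which ends with the vertices of $T$, followed by $t$.
\end{lem}
\begin{proof}
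By \eqref{facets}, the complex $S:=\lk_\Sigma(r)$ is the barycentric subdivision of
the decomposition into regions. So it is a $2$-sphere. Its vertices are all the
vertices with a hat, and $r*S$ is an induced subcomplex of $\Sigma$. We list first
$r$, then the vertices of $S$ in a decomposing order, then those of $T$ in the given
order, and finally $t$.

The first four vertices form a facet. The lower link of each further vertex of $S$ is
the cone with apex $r$ over a path or a cycle, so it is a disc. The lower link of $t$
is $T$.

Let $v$ be a vertex of $T$. By \eqref{facets}, its link in $\Sigma\setminus t$ is
the union of the triangles
\[
\hat f\hat e\hat v\quad(v\in e),\qquad
\hat f\hat e\,w\quad(e=vw),\qquad
\hat f\,ww'\quad(vww'\text{ a triangle in }f),
\]
where $f$ is a region at $v$ and $e$ is a side of $f$. The triangles of the first
kind form a disc contained in the lower link. The boundary of this disc alternates
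between the vertices $\hat e$ and $\hat f$ of the sides and regions around $v$. We
obtain the whole lower link from it by the following steps.

First, for each side $e=vw$ with $w<v$, lying in the regions $f$ and $f'$, attach the
cone with apex $w$ over the boundary path $\hat f,\hat e,\hat f'$. This replaces
$\hat e$ by $w$ on the boundary. Then consider in turn each region $f$ at $v$, and
let $vw$ and $vw'$ be its two sides at $v$.
\begin{itemize}
\item Suppose that $f$ has no diagonal at $v$. If $w,w'<v$, attach the triangle
$\hat fww'$ along the boundary path $w,\hat f,w'$. Otherwise there is nothing to add.
\item Suppose that $f$ has a diagonal $vu$. If $u>v$, there is nothing to add. If
$u<v$, then at least one of $w,w'$ precedes $v$, by (A2). So the part of the path
$w,\hat f,w'$ already present is a boundary path with one or two edges. Attach the
cone with apex $u$ over this part.
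\end{itemize}
Each step glues a disc to a disc along a boundary arc with at least one edge. Hence
the lower link of $v$ is a disc.
\end{proof}

\begin{dfn}
For each triangle $\tau$ of each of the five copies of $K$, let $f$ be its region,
and insert $B$ in the facet $\hat f\tau$ of $\Sigma$, with the two unmarked vertices
of $\tau$ as poles. We denote the resulting $3$-sphere by $\Delta(K)$.
\end{dfn}

It is well known that stellar subdivisions and connected sums preserve polytopality.
We go through the argument because we need coordinates of polynomial size.

\begin{lem}\label{coord}
From $K$ one can compute in polynomial time the vertices of a simplicial polytope in
$\qq^4$, with the origin in its interior, whose boundary complex is $\Delta(K)$.
\end{lem}
\begin{proof}
A $3$-connected planar graph can be realized in polynomial time as the graph of a
$3$-polytope with integer vertices \cite{RRS}. Apply this to $T$, move the average of
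the vertices to the origin, and form the bipyramid with apices $(0,0,0,\pm1)$. The
cones over its proper faces form a complete simplicial fan. We write $p_v$ for the
generator of the ray of a vertex $v$.

We refine this fan along with the complex. For the stellar subdivision of a face $F$
we use the new generator $\sum_{v\in F}p_v$. For the insertions we fix, once and for
all, a rational Schlegel diagram of the cyclic polytope based at the facet $1256$.
This is a triangulation of a tetrahedron isomorphic to $B$. To insert it in $\sigma$,
we use the barycentric coordinates of its inner vertices as coefficients of the
vectors $p_v$, $v\in\sigma$. We end with a complete simplicial fan realizing
$\Delta(K)$, whose generators are computed in polynomial time.

Call a function {\em suitable} for a fan if it is linear on each cone, positive on
the generators, and strictly convex across each $3$-dimensional cone, or {\em wall}.
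For the first fan, the function with value $1$ on all generators is suitable. For
each refinement step there is a function $\psi$, linear on the cones of the refined
fan, which is strictly convex across the walls that cut the interior of an old
maximal cone. For a stellar subdivision, take the value $-1$ on the new generator and
$0$ on the others. For an insertion, recall that a Schlegel diagram is a regular
subdivision \cite[Chapter 5]{Z}: its facets are the domains of linearity of a convex
function. Subtract an affine function so that it vanishes at the four corners, hence
on the boundary of the tetrahedron. Then extend it homogeneously to the cone of
$\sigma$, and by zero elsewhere. In both cases, if $\varphi$ is suitable for the old
fan, then $\varphi+\varepsilon\psi$ is suitable for the new one for small
$\varepsilon>0$.

So the final fan has a suitable function $\varphi$. Suitability is a system of
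homogeneous strict linear inequalities in the values $\varphi(p_v)$, one for each
generator and each wall. Linear programming therefore finds a rational solution in
polynomial time. A suitable function is convex, and its domains of linearity are the
maximal cones. Hence $\{\varphi\le1\}$ is the required polytope, with vertices
$p_v/\varphi(p_v)$.
\end{proof}

\begin{thm}\label{equiv}
For a marked complex $K$ the following are equivalent:
\begin{itemize}
\item[1)] $K$ has an admissible order;
\item[2)] $\Delta(K)$ is vertex decomposable;
\item[3)] $\Delta(K)$ is weakly vertex decomposable.
\end{itemize}
If they hold, then $\Delta(K)$ has a good order ending with $t$.
\end{thm}
\begin{proof}
Assume 1). List the five copies of $K$ one after another, each in an admissible
order, and extend this to a good order of $\Sigma$ by Lemma \ref{base}. If $\tau$ is
a triangle of a copy, the last vertex of $\hat f\tau$ is the last vertex of $\tau$.
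It is not among the first four vertices of $\Sigma$, and it is a pole by (A1).
Applying Lemma \ref{extend} to the insertions one at a time, we get a good order of
$\Delta(K)$ ending with $t$. This proves 2), which clearly implies 3).

Assume 3), and fix a pure order of $\Delta(K)$. To each copy of $K$ associate the set
formed by its vertices and by the inner vertices of the balls inserted for its
triangles. These five sets are disjoint, so one of them contains none of the first
four vertices. We claim that the order induced on this copy is admissible. Lemma
\ref{force} applies to each of its balls. So the last vertex of $\hat f\tau$ is an
unmarked vertex of $\tau$, which gives (A1).

Let $uv$ be a diagonal of the copy, with $u<v$, lying in the triangles $uva$ and
$uvb$ of the region $f$. The initial subcomplex ending with $v$ is pure of dimension
$3$, so it has a facet $F\supseteq uv$. By \eqref{facets}, the facets of $\Sigma$
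containing $uv$ are $tuva$, $tuvb$, $\hat fuva$ and $\hat fuvb$. If $F$ is one of
the first two, then $\min(a,b)<v$. Otherwise $F$ belongs to the ball inserted in one
of the last two, say in $\hat fuva$. Then $F$ contains an inner vertex of this ball,
and this vertex precedes $v$. By Lemma \ref{force}, three of $\hat f,u,v,a$ precede
the inner vertex. They must be $\hat f,u,a$, so $a<v$. This gives (A2).
\end{proof}

The main theorem now follows.

\begin{thm}\label{main}
Fix $d\ge4$. It is NP-complete to decide whether a simplicial $d$-polytope, given by
its vertices in $\qq^d$, is vertex decomposable. It is also NP-complete to decide
whether it is weakly vertex decomposable.
\end{thm}
\begin{proof}
Both problems are in NP by Remark \ref{np}. For $d=4$ they are NP-hard by Proposition
\ref{hard}, Lemma \ref{coord} and Theorem \ref{equiv}.

For $d>4$ take $d-4$ successive bipyramids. The boundary complex becomes $\Delta*O$,
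where $\Delta=\Delta(K)$ and $O$ is a join of $0$-spheres. If $\Delta$ is vertex
decomposable, so is $\Delta*O$. By Theorem \ref{equiv}, it remains to check that a
pure order of $\Delta*O$ induces a pure order of $\Delta$.

Let $W$ be an initial segment of the induced order with $|W|\ge4$. The initial
subcomplex of $\Delta*O$ ending with the last vertex of $W$ has the form
$\Delta[W]*O[W']$. If it has fewer than $d$ vertices, it is a simplex, and so $W$ is
a facet of $\Delta$. Otherwise it is pure of dimension $d-1$. In both cases
$\Delta[W]$ is pure of dimension $3$.
\end{proof}

\begin{cor}
Vertex decomposability and weak vertex decomposability are NP-complete for shellable
triangulated $3$-balls.
\end{cor}
\begin{proof}
The boundary of a polytope has a shelling that ends with the facets through any given
vertex \cite{BM}. So $\Delta(K)\setminus t$ is a shellable ball. If $K$ has an
admissible order, this ball is vertex decomposable by the last assertion of Theorem
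\ref{equiv}. Conversely, a pure order of the ball, followed by $t$, is a pure order
of $\Delta(K)$.
\end{proof}

\section{Nonevasive complexes of dimension two}
A complex $\Delta$ is {\em nonevasive} if it is a single vertex, or it has a vertex
$v$ such that $\lk_\Delta(v)$ and $\Delta\setminus v$ are nonevasive \cite{KSS}. The
nonevasive graphs are the trees. Hence a $2$-dimensional complex is nonevasive if and
only if it has an order in which the lower link of every vertex but the first is a
nonempty tree. In particular this property is in NP.

We reduce from {\sc Exact Cover by $3$-Sets}, which is NP-complete \cite{GJ}. We are
given $3$-element subsets $S_1,\dots,S_m$ of $\{1,\dots,n\}$, and we ask whether some
of them partition $\{1,\dots,n\}$. We may assume that each element lies in some
$S_j$. Two ingredients below appear in \cite{A}: this problem is used there for other
classes of complexes, and cones over trees are used to produce complexes with only
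one removable vertex.

For $0\le i\le n$ let $D_i$ be the disc with triangles
\[
p_iq_ia_i,\quad p_iq_ic_i,\quad q_ia_ic_i,\quad p_ia_ib_i,\quad p_ib_ic_i,
\]
and let $P_i$ be the path $p_i,b_i,a_i,c_i,q_i$ in $D_i$. Take further vertices $t$,
$s_j$ for $1\le j\le m$, and $h_{ij}$ for $i\in S_j$. Let $\Gamma$ be the union of
\begin{itemize}
\item the discs $D_i$ and the cones $t*P_i$, for $0\le i\le n$;
\item the triangles $tp_0s_j$ and $p_0q_0s_j$, for $1\le j\le m$;
\item the triangle $ts_jp_i$ and the cone with apex $h_{ij}$ over the path
$q_0,s_j,p_i,q_i$, for each $j$ and each $i\in S_j$.
\end{itemize}

\begin{lem}\label{shell}
The complex $\Gamma$ is shellable and contractible.
\end{lem}
\begin{proof}
List the triangles as follows, taking those of each cone in the order of its path.
Start with $D_0$, in the order displayed above, and continue with $t*P_0$. Then take
all the $tp_0s_j$, all the $p_0q_0s_j$ and all the $ts_jp_i$. Next, for each $i\ge1$,
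take $t*P_i$ followed by
\[
p_ia_ib_i,\quad q_ia_ic_i,\quad p_iq_ia_i,\quad p_iq_ic_i,\quad p_ib_ic_i.
\]
Finish with the cones with apices $h_{ij}$. The intersection of each triangle after
the first with the union of the previous ones consists of exactly one or two of its
edges. So this is a shelling, and no step changes the homotopy type.
\end{proof}

\begin{prp}\label{cover}
The following are equivalent:
\begin{itemize}
\item[1)] some of the sets $S_j$ partition $\{1,\dots,n\}$;
\item[2)] $\Gamma$ is vertex decomposable;
\item[3)] $\Gamma$ is nonevasive.
\end{itemize}
\end{prp}
\begin{proof}
Assume that the sets $S_j$, $j\in J$, form a partition, and let $j(i)\in J$ be the
index with $i\in S_{j(i)}$. List first $p_0,q_0,a_0,c_0,b_0$, and then the $s_j$ with
$j\in J$. Next list $h_{i\,j(i)},p_i,q_i,a_i,c_i,b_i$ for $i=1,\dots,n$. End with
$t$, the remaining $s_j$, and the remaining $h_{ij}$. The first three vertices form a
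facet, and the other lower links are as follows.
\begin{itemize}
\item For $s_j$ with $j\in J$, the lower link is the edge $p_0q_0$.
\item For $i\ge1$ and $j=j(i)$, the lower links of $h_{ij},p_i,q_i,a_i$ are the edges
$q_0s_j$, $s_jh_{ij}$, $h_{ij}p_i$, $p_iq_i$, respectively.
\item The lower links of $c_i$ and $b_i$ are the paths $p_i,q_i,a_i$ and
$a_i,p_i,c_i$.
\item The lower link of $t$ is the tree formed by all the paths $P_i$, the edges
$p_0s_j$ with $j\in J$, and the edges $s_{j(i)}p_i$.
\item For $s_j$ with $j\notin J$, the lower link is the tree with edges $q_0p_0$,
$p_0t$, and $tp_i$ for $i\in S_j$.
\item For the remaining $h_{ij}$, the lower link is the path $q_0,s_j,p_i,q_i$.
\end{itemize}
So the order is decomposing, and 1) implies 2).

Assume 2), and take a decomposing order. The lower links $L_k$, $k\ge2$, are nonempty
connected graphs. Computing the Euler characteristic and using Lemma \ref{shell}, we
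get
\[
1=\chi(\Gamma)=1+\sum_{k\ge2}\bigl(1-\chi(L_k)\bigr).
\]
Each summand is nonnegative, so all of them vanish and all the $L_k$ are trees. This
proves 3).

Assume 3), and take an order in which all lower links after the first are trees. Fix
$i\ge0$ and omit it from the subscripts. In $D\cup(t*P)$ the links of $p,q,a,b,c$
contain, respectively, the cycles
\[
(a,b,c,q),\quad(p,a,c),\quad(b,p,q,c,t),\quad(p,a,t),\quad(q,a,t).
\]
So none of these five vertices can be the last vertex of $D\cup(t*P)$. Hence $t$
comes after the vertices of all the discs $D_i$. Put $J:=\{j\mid s_j<t\}$. The lower
link of $t$ consists of the disjoint paths $P_0,\dots,P_n$ and of the edges $p_0s_j$
and $s_jp_i$ with $j\in J$ and $i\in S_j$. Since it is connected, every $i\ge1$ lies
in some $S_j$ with $j\in J$. Two such indices $j\ne j'$ would give the cycle
$(p_0,s_j,p_i,s_{j'})$. This proves 1).
\end{proof}

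\begin{thm}\label{nonev}
Nonevasiveness and vertex decomposability are NP-complete for pure $2$-dimensional
complexes that are shellable and contractible.
\end{thm}
\begin{proof}
Both problems are in NP, and $\Gamma$ can be computed in polynomial time. Apply Lemma
\ref{shell} and Proposition \ref{cover}.
\end{proof}

\end{document}
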